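\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\col}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Subspaces and quotients of one-sided $M$-embedded spaces]{Subspaces and Quotients of One-sided $M$-embedded Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Sharma's theorem that the property of being a right $M$-ideal in the bidual passes from an operator space to its subspaces and quotients. The point is that $X$ has this property exactly when one canonical involution of $C_2(X^{(4)})$ is completely contractive. No $L$-projections, tensor products or multipliers are needed. The unique extension property, and the Radon--Nikod\'ym property of the dual, follow in a few more lines.
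\end{abstract}

\maketitle

\section{Introduction}

The $M$-ideals of Alfsen and Effros \cite{AE} play in a Banach space the part that closed two-sided ideals play in a $C^*$-algebra. Harmand and Lima \cite{HL} studied the Banach spaces which are $M$-ideals in their biduals, and showed that this class is closed under subspaces and quotients; see also \cite[Chapter III]{HWW}. For operator spaces there are one-sided $M$-ideals, due to Blecher, Effros and Zarikian \cite{BEZ,BZ}, and the spaces which sit in their biduals in this way were investigated by Sharma \cite{Sh}. Her stability theorem \cite[Theorem 2.6]{Sh} extends the result of Harmand and Lima to these spaces. Its real version was later derived from it by complexification \cite[Theorem 5.13]{Sh2}.

Our purpose is to prove the stability theorem directly from the definitions. The proof in \cite{Sh} takes place in the third dual. It relies on the duality between one-sided $M$- and $L$-structure, on a uniqueness theorem for one-sided $L$-projections, and on a description of these projections by a pair of complete contractions, all from \cite[Section 3]{BEZ}. Subspaces are then treated by the projectivity of the operator space projective tensor product. Quotients are treated by rewriting that product as a Haagerup tensor product, which is injective.

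We keep the classical idea, also used in \cite{Sh}, that the relevant projection must be the canonical one and so commutes with iterated adjoints. We apply it in the fourth dual, where only ordinary matrix norms occur. We also replace the norm \emph{equality} that defines a complete left $M$-projection by a single norm \emph{inequality}, for an involution (Lemma \ref{swap}). Such an inequality passes at once to both subspaces and quotients. Section 2 contains the whole proof, and assumes no result on $M$-ideals. In Section 3 we recover two more of Sharma's results from the same ingredients.

We now fix notation. Subspaces are closed, and a linear map acts on matrices entry by entry, with no change of symbol. We write $C_2(E)=M_{2,1}(E)$ for an operator space $E$. Permuting the rows of a matrix does not change its norm, so we may view an element of $M_n(C_2(E))$ as a column with two entries from $M_n(E)$. For a linear idempotent $P$ on $E$ put $P'=I-P$. One calls $P$ a \emph{complete left $M$-projection} if
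\begin{equation}\label{def}
\norm{x}=\norm{\col{Px\\ P'x}}
\end{equation}
for all square matrices $x$ over $E$. Adding zero rows or columns extends \eqref{def} to rectangular $x$. A subspace $J$ of $E$ is a \emph{right $M$-ideal} if $J^{\perp\perp}$ is the range of a complete left $M$-projection on $E^{**}$. Exchanging rows and columns throughout gives the versions for left $M$-ideals.

Let $i_X:X\to X^{**}$ be the canonical embedding, and let $X^{(4)}$ and $T^{(4)}$ denote fourth duals and fourth adjoints. From operator space duality we need only the isometric identification $M_{m,n}(X^{**})=M_{m,n}(X)^{**}$; see \cite[Section 1.4]{BLM}. Together with the Hahn--Banach theorem it shows that if $T$ is a complete isometry, or a complete quotient map, then so is $T^{**}$, and hence so is $T^{(4)}$. Here a complete quotient map is one which carries the open unit ball onto the open unit ball for matrices of every size.

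\section{Stability of one-sided $M$-embedded spaces}

\begin{defn}[\cite{Sh}]
An operator space $X$ is \emph{right $M$-embedded} if $i_X(X)$ is a right $M$-ideal in $X^{**}$, that is, if some complete left $M$-projection on $X^{(4)}$ has range $i_X(X)^{\perp\perp}$.
\end{defn}

Given an idempotent $P$ on an operator space $E$, let $\sigma_P$ be the map on $C_2(E)$ which exchanges the $P'$-parts of the two entries:
\[
\sigma_P\col{x\\ y}=\col{Px+P'y\\ Py+P'x}.
\]
Exchanging twice does nothing, so $\sigma_P^2=I$.

\begin{lemma}\label{swap}
An idempotent $P$ is a complete left $M$-projection if and only if $\sigma_P$ is completely contractive.
\end{lemma}

\begin{proof}
Suppose that \eqref{def} holds, and let $x,y\in M_n(E)$. Applying \eqref{def} on each side and permuting rows in the middle, we get
\[
\norm{\col{Px+P'y\\ Py+P'x}}
=\norm{\col{Px\\ Py\\ P'y\\ P'x}}
=\norm{\col{Px\\ Py\\ P'x\\ P'y}}
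=\norm{\col{x\\ y}}.
\]
Conversely, a complete contraction which is its own inverse is a complete isometry. So the two outer norms above are equal, and for $y=0$ this is \eqref{def}.
\end{proof}

The last assertion of the next lemma is \cite[Theorem 3.10(a)]{BEZ}. We prove it by the device used in \cite[Proposition 3.3]{BEZ}.

\begin{lemma}\label{kernel}
Let $P$ be a complete left $M$-projection on $E$. If a contraction $S$ from $E$ into a Banach space is isometric on $\Ran P$, then $\Ker S\subset\Ker P$. In particular, $P$ is the only contractive idempotent on $E$ with range $\Ran P$.
\end{lemma}

\begin{proof}
Let $Sw=0$, and put $y=Pw$ and $z=P'w$, so that $Sz=-Sy$. For $t>0$,
\[
(t+1)^2\norm{y}^2=\norm{S(ty-z)}^2\le\norm{ty-z}^2
=\norm{\col{ty\\ -z}}^2\le t^2\norm{y}^2+\norm{z}^2 .
\]
Thus $(2t+1)\norm{y}^2\le\norm{z}^2$ for all $t>0$, and $y=0$. If $S$ is a contractive idempotent with range $\Ran P$, it follows that $P(I-S)=0$, so $P=PS=S$.
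\end{proof}

For any operator space $X$, consider the contractions
\[
j_X=(i_X)^{**}:X^{**}\to X^{(4)},\qquad r_X=(i_{X^*})^*:X^{(4)}\to X^{**}.
\]
The first is an isometry onto $i_X(X)^{\perp\perp}$, and the adjoint of the identity $(i_X)^*i_{X^*}=I$ is $r_Xj_X=I$. So $P_X=j_Xr_X$ is a contractive idempotent on $X^{(4)}$ with range $i_X(X)^{\perp\perp}$. We write $\sigma_X$ for $\sigma_{P_X}$.

\begin{prop}\label{char}
For an operator space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is right $M$-embedded.
\item[(ii)] $P_X$ is a complete left $M$-projection.
\item[(iii)] $\sigma_X$ is completely contractive.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{kernel}, a complete left $M$-projection onto $i_X(X)^{\perp\perp}$ can only be $P_X$. This gives (i)$\Leftrightarrow$(ii), and (ii)$\Leftrightarrow$(iii) is Lemma \ref{swap}.
\end{proof}

\begin{thm}[{\cite[Theorem 2.6]{Sh}}]\label{stability}
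If $Y$ is a subspace of a right $M$-embedded operator space $X$, then $Y$ and $X/Y$ are right $M$-embedded.
\end{thm}

\begin{proof}
Every bounded map $T:E\to F$ between operator spaces satisfies $T^{**}i_E=i_FT$ and $T^{***}i_{F^*}=i_{E^*}T^*$. Taking adjoints, twice in the first identity and once in the second, gives $T^{(4)}j_E=j_FT^{**}$ and $r_FT^{(4)}=T^{**}r_E$. Hence $T^{(4)}P_E=P_FT^{(4)}$, and therefore
\[
T^{(4)}\sigma_E=\sigma_FT^{(4)} .
\]
By Proposition \ref{char}, $\sigma_X$ is completely contractive, and it is enough to show the same for $\sigma_Y$ and $\sigma_{X/Y}$.

Let $T:Y\to X$ be the inclusion. Then $T^{(4)}$ is a complete isometry, so for $w\in M_n(C_2(Y^{(4)}))$,
\[
\|\sigma_Yw\|=\|T^{(4)}\sigma_Yw\|=\|\sigma_XT^{(4)}w\|\le\|w\|.
\]

Let $T:X\to X/Y$ be the quotient map. Then $T^{(4)}$ is a complete quotient map, so each $w\in M_n(C_2((X/Y)^{(4)}))$ with $\|w\|<1$ has the form $T^{(4)}v$ with $\|v\|<1$. Thus
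\[
\|\sigma_{X/Y}w\|=\|T^{(4)}\sigma_Xv\|\le\|v\|<1.\qedhere
\]
\end{proof}

{\bf Remarks.} 1) \ The same two estimates show that $\norm{\sigma_Y}_{cb}$ and $\|\sigma_{X/Y}\|_{cb}$ are at most $\norm{\sigma_X}_{cb}$ for an arbitrary operator space $X$. The theorem is the case $\norm{\sigma_X}_{cb}\le1$.

2) \ The equivalence of (i) and (ii) in Proposition \ref{char} is the dual form of \cite[Proposition 2.3]{Sh}. The four-row computation in Lemma \ref{swap} is modelled on the proof of \cite[Proposition 3.2]{BEZ}, where complete left $M$-projections are described by two complete contractions. A description by one map, $(x,y)\mapsto(Px,y)$, is given in \cite[Theorem 5.1]{BEZ}, but it rests on the characterization of left multipliers in \cite[Theorem 4.6]{BEZ}. For $\sigma_P$ no such theorem is needed, because $\sigma_P$ is its own inverse.

\section{Further properties of one-sided $M$-embedded spaces}

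In this section we read off the unique extension property and the Asplund property from Lemma \ref{kernel}, which applies to $P_X$ whenever $X$ is right $M$-embedded. Besides $j=j_X$ we use the other canonical embedding $k=i_{X^{**}}$ of $X^{**}$ in $X^{(4)}$. Since $r_Xk=I$, we have
\begin{equation}\label{Pk}
P_Xk=j.
\end{equation}

\begin{prop}[{cf.\ \cite[Corollary 3.7]{Sh}}]
Let $X$ be right $M$-embedded. If $T$ is a contraction on $X^{**}$ with $Ti_X=i_X$, then $T=I$.
\end{prop}

\begin{proof}
Since $T^{**}j=j$, the map $T^{**}$ fixes $\Ran P_X$ pointwise. So $P_XT^{**}$ is a contractive idempotent with range $\Ran P_X$, and it equals $P_X$ by Lemma \ref{kernel}. By \eqref{Pk},
\[
jT=P_XkT=P_XT^{**}k=P_Xk=j,
\]
and $j$ is injective.
\end{proof}

We write $\dens(Y)$ for the smallest cardinality of a dense subset of $Y$. Two classical facts about a Banach space $Y$ are used below. First, $\dens(Y)\le\dens(Y^*)$. Second, if all separable subspaces of $Y$ have separable duals, that is, if $Y$ is an Asplund space, then $Y^*$ has the Radon--Nikod\'ym property \cite[Section III.3]{DU}.

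\begin{thm}[{\cite[Theorem 2.10]{Sh}}]
Every subspace $Y$ of a right $M$-embedded space $X$ satisfies $\dens(Y^*)=\dens(Y)$. Consequently $X$ is an Asplund space, and its dual has the Radon--Nikod\'ym property.
\end{thm}

\begin{proof}
In view of Theorem \ref{stability} and the facts just recalled, it suffices to show that $\dens(X^*)\le\dens(X)$ when $X\ne\{0\}$. Take a dense set $K\subset X$ of cardinality $\dens(X)$, and norm one functionals $f_x$ with $f_x(x)=\norm{x}$ for $x\in K$. Define a contraction
\[
U:X^{**}\to\ell^\infty(K),\qquad U\xi=(\xi(f_x))_{x\in K}.
\]
The map $Ui_X$ preserves the norm on $K$, so it is an isometry. Hence $U^{**}j=(Ui_X)^{**}$ is an isometry, which means that $U^{**}$ is isometric on $\Ran P_X$. If $U\xi=0$, then $U^{**}k\xi=0$, and Lemma \ref{kernel} and \eqref{Pk} give $j\xi=P_Xk\xi=0$. So $U$ is injective. By the Hahn--Banach theorem the $f_x$ span a dense subspace of $X^*$. As $K$ is infinite, $\dens(X^*)\le\dens(X)$.
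\end{proof}

{\bf Remark.} The choice of the functionals $f_x$ is the one made in \cite[Theorem III.3.1]{HWW} and in \cite{Sh}. In \cite{Sh} the density of their span is obtained from Hahn--Banach smoothness, by way of the agreement of the weak and weak$^*$ topologies on the dual unit sphere. Here Lemma \ref{kernel} replaces both steps.

\begin{thebibliography}{9}

\bibitem{AE} E. M. Alfsen and E. G. Effros, \emph{Structure in real Banach spaces I, II}, Ann. of Math. \textbf{96} (1972), 98--173.

\bibitem{BEZ} D. P. Blecher, E. G. Effros and V. Zarikian, \emph{One-sided $M$-ideals and multipliers in operator spaces, I}, Pacific J. Math. \textbf{206} (2002), 287--319.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator Algebras and Their Modules: An Operator Space Approach}, Oxford University Press, 2004.

\bibitem{BZ} D. P. Blecher and V. Zarikian, \emph{The calculus of one-sided $M$-ideals and multipliers in operator spaces}, Mem. Amer. Math. Soc. \textbf{179} (2006), no. 842.

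\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Mathematical Surveys 15, American Mathematical Society, 1977.

\bibitem{HL} P. Harmand and \AA. Lima, \emph{Banach spaces which are $M$-ideals in their biduals}, Trans. Amer. Math. Soc. \textbf{283} (1984), 253--264.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-Ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{Sh} S. Sharma, \emph{Operator spaces which are one-sided $M$-ideals in their bidual}, arXiv:0902.4257 (2009).

\bibitem{Sh2} S. Sharma, \emph{Real operator algebras and real completely isometric theory}, arXiv:1211.5101 (2012).

\end{thebibliography}

\end{document}
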